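# A short proof of the Park–Won theorem on Cox rings of del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park and Won determined the Hilbert function, regularity and projective dimension of the Cox ring of a del Pezzo surface. They used Popov's theorem that this ring is Gorenstein, together with an enumeration of divisor classes that is too long to print in degrees 1 and 2. We give a proof that uses neither. Two identities, uniform in the degree, give the whole Hilbert series by hand. An induction on one short exact sequence gives the Cohen–Macaulay property. The proof works in every characteristic.

## 1. Introduction

Let $S$ be a del Pezzo surface over an algebraically closed field $k$, with canonical class $K$. Put $d=K^2$ and $r=9-d$, so that $\operatorname{Pic}S$ has rank $r+1$. We grade
$$\operatorname{Cox}(S)=\bigoplus_{D\in \operatorname{Pic}S}H^0(S,D)$$
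by $\deg D=-K\cdot D$. For $r\ge3$ this ring is generated in degree one [BP, Theorem 3.2]. Regularity and projective dimension are taken over the polynomial ring on a basis $G_r$ of the degree one part.

**Theorem.** *Let $4\le r\le 8$. Then:*

1. $\operatorname{reg}\operatorname{Cox}(S)=2(r-3)$.
2. $\operatorname{pd}\operatorname{Cox}(S)=|G_r|-r-3$.
3. *For all $t\geq 0$, the Hilbert function of $\operatorname{Cox}(S)$ equals the following polynomial $P_r(t)$.*

| $r$ | coefficients of $(r+2)!\,P_r(t)$, from $t^{r+2}$ down to $t^0$ |
|---|---|
| 4 | 5, 75, 455, 1425, 2420, 2100, 720 |
| 5 | 34, 476, 2884, 9800, 20146, 25004, 17256, 5040 |
| 6 | 372, 4464, 25200, 86184, 193788, 291816, 284640, 161856, 40320 |
| 7 | 9504, 85536, 412992, 1294272, 2860704, 4554144, 5125248, 3863808, 1752192, 362880 |
| 8 | 1779840, 8899200, 32140800, 75168000, 137531520, 186883200, 191635200, 141696000, 74183040, 24624000, 3628800 |

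### Previous work

In characteristic zero this is the main theorem of Park and Won [PW, Theorem 1.3]. I know of no other proof of the full statement. Theirs has two ingredients.

The first is Popov's theorem [P] that $\operatorname{Cox}(S)$ is Gorenstein with $a$-invariant $-d$. Popov's proof uses factoriality, rational singularities and Grauert–Riemenschneider vanishing. Park and Won deduce it instead from the theorem of Brown and Gongyo–Okawa–Sannai–Takagi that Cox rings of Fano varieties are log terminal (see [GOST]), and a result of Hashimoto–Kurano.

The second is a list of all effective classes of degree at most $r-3$, up to permutation of the blown-up points, with their $h^0$. The lists for $r=7,8$ are omitted from [PW] because of their length. For $r=8$ they must account for 5,109,841 classes in degree 5 alone.

Chen, Elizondo and Yang [CEY] use Zariski decomposition to give a recursion for the $\operatorname{Pic}$-graded Hilbert series, and carry it out for $r\le4$. Gröbner and toric degenerations, constructed case by case, also describe the multigraded Hilbert function, for example for cubic surfaces [STV, SX].

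### What is new

* **Closed identities replace the enumeration** (Proposition 3). We sum $h^0(D)-h^0(D+K)$ rather than $h^0(D)$. Apart from one explicit family of corrections, this difference is the degree of the nef part of $D$. The only numerical input is the number of $(-1)$-curves. No computer and no Gorenstein symmetry are needed.
* **A direct depth estimate replaces Popov's theorem** (Proposition 4). It uses no singularity theory, and it removes the assumption on the characteristic.

### Standard facts used

A *line* means a $(-1)$-curve. We write $\mathbb F_0=\mathbb P^1\times\mathbb P^1$, and $\mathbb F_1$ for the blow-up of $\mathbb P^2$ at a point.

**(A)** The surface $S$ is $\mathbb F_0$ or a blow-up of $\mathbb P^2$ at $r$ points. Every irreducible curve of negative self-intersection is a line, and contracting a line gives a del Pezzo surface. For $r=2,\dots,8$ the number of lines is
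$$n_r=3,\ 6,\ 10,\ 16,\ 27,\ 56,\ 240,$$
and for these $r$ a class is nef if it is nonnegative on all lines. See [D] and [BP, §2].

**(B)** A nef class $N$ is semiample and has no higher cohomology [H, §II and Theorem III.1]. In particular $h^0(N)=1+\frac12(N^2+\deg N)>0$.

**(C)** The ring $\operatorname{Cox}(S)$ is finitely generated. For $r\geq3$ this was recalled above, and for $r\le 3$ the surface is toric.

**(D)** (Hochster, Danilov, Stanley; see [BH, §6.3].) Let $\Lambda\subset\mathbb Z^\rho$ be the monoid of lattice points in a pointed, full-dimensional rational polyhedral cone. The local cohomology $H^i_+(k[\Lambda])$ at the monomial maximal ideal vanishes for $i\ne\rho$. For $i=\rho$ it is one-dimensional in each degree $-N$ with $N$ an interior lattice point, and zero in all other degrees.

## 2. Two lemmas on divisors

A *contraction* $S\to S/\sigma$ is the blow-down of a set $\sigma$ of disjoint lines, possibly empty. Since $S$ has no curve of self-intersection below $-1$, the lines of $S/\sigma$ correspond to the lines of $S$ disjoint from $\sigma$. Thus a composite of contractions is a contraction.

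By (A), an effective class that is nonnegative on all lines is nef, for every $r$. In particular, if two distinct lines $E,E'$ meet, then $E+E'$ is nef. For such lines we get
$$D\text{ effective and }D\cdot E\le0\quad\Longrightarrow\quad D\cdot E'\ge0. \tag{$*$}$$

The first lemma is the well-known form of Zariski decomposition on $S$ (compare [CEY, §5]).

**Lemma 1.** *The effective classes are exactly the sums*
$$D=N+\sum_{E\in\sigma}a_EE,$$
*where $N$ is nef, $\sigma$ is a set of disjoint lines orthogonal to $N$, and the $a_E$ are positive integers. The expression is unique. Moreover $h^0(D)=h^0(N)$ and $h^0(D+K)=h^0(N+K)$.*

*Proof.* Such a sum is effective by (B). It determines $\sigma=\{E: D\cdot E<0\}$ and $a_E=-D\cdot E$, which proves uniqueness.

Given an effective $D$, define $\sigma$ and $a_E$ by these formulas. The lines of $\sigma$ are disjoint by $(*)$. Every section of $D$ or of $D+K$ vanishes on $\sum a_EE$. Hence $N=D-\sum a_EE$ satisfies both equalities, and in particular is effective. It is orthogonal to $\sigma$. By $(*)$, it is nonnegative on every other line that meets a line of $\sigma$. On the remaining lines it agrees with $D$, and so is nonnegative. Thus $N$ is nef. ∎

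We call $N$ the *nef part* of $D$. Let $L$ denote the hyperplane class of $\mathbb P^2$ and its pullback to $\mathbb F_1$. Let $Q,Q'$ be the two rulings of $\mathbb F_0$, in either order, and let $Q$ also denote the ruling of $\mathbb F_1$. A *conic class* on $S$ is the pullback of a ruling under a contraction to $\mathbb F_0$ or $\mathbb F_1$.

The next proof uses the classical alternative "contract a line or add $K$", as in [BP].

**Lemma 2.** *The nef classes $N$ with $h^0(N+K)=0$ are the following:*

* *$0$, and the multiples $aQ$ $(a\ge1)$ of conic classes;*
* *the pullbacks, under contractions, of the ample classes $L$ and $2L$ on $\mathbb P^2$, $Q'+aQ$ on $\mathbb F_0$, and $L+aQ$ on $\mathbb F_1$ $(a\ge1)$.*

*For every nef class $N$,*
$$h^0(N)-h^0(N+K)=\deg N+\varepsilon(N), \tag{1}$$
*where $\varepsilon(0)=1$, $\varepsilon(aQ)=1-a$ for conic classes $Q$, and $\varepsilon(N)=0$ otherwise.*

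*Proof.* If $N$ is orthogonal to a line $E$, contract it by $\pi\colon S\to S'$. Then $N=\pi^*N'$ with $N'$ nef, and $N+K=\pi^*(N'+K_{S'})+E$. The numbers $\deg N$, $h^0(N)$ and $h^0(N+K)$ are unchanged. So we may assume that $N$ is positive on all lines, that is, that $N+K$ is nonnegative on all lines.

If $N+K$ is nef, then (B) and Riemann–Roch give $h^0(N+K)>0$ and
$$h^0(N)-h^0(N+K)=\chi(N)-\chi(N+K)=\deg N.$$
Otherwise $r\le1$ by (A), and there are three cases.

* On $\mathbb P^2$ we have $-K=3L$, so $N=0$, $L$ or $2L$.
* On $\mathbb F_0$ we have $-K=2Q+2Q'$, so $N=aQ+bQ'$ with $a\geq b$ and $b\in\{0,1\}$.
* On $\mathbb F_1$ we have $-K=Q+2L$. Here $N=aQ+bL$ with $a\ge1$, since $N$ is positive on the line. So $b\in\{0,1\}$.

This gives the list. For each listed class, $N+K$ is negative on a nef class $L$ or $Q$, so $h^0(N+K)=0$. Finally, (B) gives $h^0(aQ)=a+1$. For the four ample types it gives $h^0=3,\ 6,\ 2a+2,\ 2a+3$, which are their degrees. ∎

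If $N$ is ample, then $\varepsilon(N)=0$, so (1) says that $h^0(N+K)=\chi(N+K)$. Since $h^0(-N)=0$, Serre duality gives Kodaira vanishing in every characteristic:
$$H^0(S,-N)=H^1(S,-N)=0\qquad(N\text{ ample}). \tag{2}$$

## 3. The Hilbert series

Let $r\geq3$, and let $f_j$ be the number of sets of $j$ disjoint lines. Choosing and contracting the lines one at a time gives $f_0=1$ and
$$f_j=\frac{n_rn_{r-1}\cdots n_{r-j+1}}{j!}\qquad(1\le j\le r-1).$$

After $r-2$ steps a chain of three lines remains. Contracting the middle one gives $\mathbb F_0$. Contracting an end gives $\mathbb F_1$, whose only line contracts to give $\mathbb P^2$. So $S$ has $q$ contractions to $\mathbb F_0$, $2q$ to $\mathbb F_1$, and $p=f_r$ to $\mathbb P^2$, where
$$q=\frac{n_3\cdots n_r}{(r-1)!},\qquad p=\frac{2q}{r}.$$

The fibration defined by a conic class has $r-1$ reducible fibres, each a pair of lines that meet. Their components are exactly the lines orthogonal to the class. Hence each conic class comes from $2^{r-1}$ contractions. There are $2\cdot q+2q$ pairs consisting of a contraction and a ruling, so the number of conic classes is
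$$c=q/2^{r-3}.$$

Define
$$Z_r=\sum_{j=0}^r f_j\Big(\frac z{1-z}\Big)^j,\qquad M_r=\sum_{D\text{ effective}}z^{\deg D},\qquad F_r=\sum_D h^0(D)\,z^{\deg D}.$$
Here $D$ runs over classes, and $F_r$ is the Hilbert series of $\operatorname{Cox}(S)$. The next result shows in particular that $M_r$ and $F_r$ depend only on $r$.

**Proposition 3.** *For $r\ge3$,*
$$(1-z^d)M_r=Z_r+\frac{cz^2(1+z)^{r-2}+p(z^3+z^6)+q(z^4+z^5)}{(1-z)^r}. \tag{3}$$
*For $r\ge4$,*
$$(1-z^d)F_r=z\frac{dM_r}{dz}-\frac{n_r\,z}{(1-z)^2}M_{r-1}+Z_r-\frac{cz^4(1+z)^{r-3}}{(1-z)^{r+1}}. \tag{4}$$

*Proof.* By Lemma 1, the sum of $z^{\deg D}$ over the classes with a given nef part $N$ is $z^{\deg N}w_N$, where
$$w_N=\sum_{\sigma}\Big(\frac z{1-z}\Big)^{|\sigma|}$$
and $\sigma$ runs over the sets of disjoint lines orthogonal to $N$.

Since $-K$ is effective of degree $d$, the series $(1-z^d)M_r$ counts the effective $D$ for which $D+K$ is not effective. By Lemma 1, these are the classes whose nef part is listed in Lemma 2. They contribute as follows.

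| type of $N$ | $\sum z^{\deg N}$ | $w_N$ |
|---|---|---|
| $0$ | $1$ | $Z_r$ |
| $aQ$ | $cz^2/(1-z^2)$ | $\big((1+z)/(1-z)\big)^{r-1}$ |
| ample on $\mathbb P^2$ | $p(z^3+z^6)$ | $(1-z)^{-r}$ |
| ample on $\mathbb F_0$ or $\mathbb F_1$ | $q(z^4+z^5)/(1-z)$ | $(1-z)^{1-r}$ |

In the second row, $\sigma$ contains at most one of the two lines in each reducible fibre. In the last two rows, the lines orthogonal to $N$ are exactly the contracted ones. This gives $w_N$, and shows that $N$ determines the contraction. The last row consists of $q$ classes $Q+Q'$ of degree 4, and $2q$ classes of each degree at least 5. The even degrees come from $\mathbb F_0$ and the odd degrees from $\mathbb F_1$. Multiplying across the rows and adding gives (3).

For (4), write $N(D)$ for the nef part of $D$, and put $a_E(D)=\max(0,-D\cdot E)$. Lemma 1 and (1) give
$$
\begin{aligned}
(1-z^d)F_r&=\sum_{D\text{ effective}}\big(h^0(D)-h^0(D+K)\big)z^{\deg D}\\
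&=\sum_{D\text{ effective}}\Big(\deg D-\sum_Ea_E(D)+\varepsilon(N(D))\Big)z^{\deg D}.
\end{aligned}
$$
The term $\deg D$ contributes $z\,dM_r/dz$.

Fix one of the $n_r$ lines $E$, with contraction $\pi$. The effective classes with $a_E(D)=a\ge1$ are the classes $\pi^*D'+aE$ with $D'$ effective on $S/E$. So $E$ contributes
$$-\sum_{a\ge1}az^aM_{r-1}=-\frac{z}{(1-z)^2}M_{r-1}.$$

Finally, $\varepsilon$ contributes
$$Z_r-c\sum_{a\geq1}(a-1)z^{2a}\Big(\frac{1+z}{1-z}\Big)^{r-1}=Z_r-\frac{cz^4(1+z)^{r-3}}{(1-z)^{r+1}}.\qquad ∎$$

### Evaluation

Write
$$Z_r=\frac{u_r}{(1-z)^r},\qquad M_r=\frac{m_r}{(1-z)^{r+1}},\qquad F_r=\frac{h_r}{(1-z)^{r+3}},$$
so that $u_r=\sum_j f_jz^j(1-z)^{r-j}$. Put $[d]=1+z+\dots+z^{d-1}$ and
$$v_r=(1-z)m_r'+(r+1)m_r-n_rm_{r-1}.$$
Then (3) and (4) become
$$
\begin{aligned}
{}[d]\,m_r&=u_r+cz^2(1+z)^{r-2}+p(z^3+z^6)+q(z^4+z^5),\\
[d]\,h_r&=zv_r+(1-z)^2u_r-cz^4(1-z)(1+z)^{r-3}.
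\end{aligned}
$$
The following tables record the whole computation. Polynomials are given by their coefficients, starting with the constant term.

| $r$ | $p,\ q,\ c$ | $u_r$ |
|---|---|---|
| 3 | 2, 3, 3 | 1, 3, 0, −2 |
| 4 | 5, 10, 5 | 1, 6, 6, −4, −4 |
| 5 | 16, 40, 10 | 1, 11, 26, 6, −19, −9 |
| 6 | 72, 216, 27 | 1, 21, 96, 106, −39, −87, −26 |
| 7 | 576, 2016, 126 | 1, 49, 441, 1057, 427, −693, −581, −125 |
| 8 | 17280, 69120, 2160 | 1, 232, 5068, 25144, 31990, −5096, −25172, −12728, −2159 |

| $r$ | $m_r$ | $v_r$ |
|---|---|---|
| 3 | 1, 2 | |
| 4 | 1, 5, 5 | 0, 10, 15 |
| 5 | 1, 10, 25, 16 | 0, 20, 68, 48 |
| 6 | 1, 20, 102, 164, 73 | 0, 54, 327, 516, 219 |
| 7 | 1, 48, 519, 1744, 1959, 624, 1 | 0, 254, 2634, 7372, 6868, 1878, 2 |
| 8 | 1, 232, 7228, 55384, 133510, 107224, 24508, 232, 1 | 1, 4792, 92188, 447784, 733510, 426184, 74908, 472, 1 |

| $r$ | $h_r$ |
|---|---|
| 4 | 1, 3, 1 |
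| 5 | 1, 8, 16, 8, 1 |
| 6 | 1, 18, 90, 154, 90, 18, 1 |
| 7 | 1, 46, 552, 2306, 3694, 2306, 552, 46, 1 |
| 8 | 1, 231, 9397, 107428, 432394, 680938, 432394, 107428, 9397, 231, 1 |

In each case $h_r$ is a palindromic polynomial of degree $2r-6$ with $h_r(1)>0$. The symmetry was not used, so it is a check on the arithmetic.

## 4. The Cohen–Macaulay property

For any del Pezzo surface $S$ and any set $\Sigma$ of lines, put
$$R(S,\Sigma)=\bigoplus_{D\cdot E\ge0\ \text{for all }E\in\Sigma}H^0(S,D).$$
This subring of $\operatorname{Cox}(S)$ is finitely generated, by (C) and Gordan's lemma. It equals $\operatorname{Cox}(S)$ when $\Sigma$ is empty. Depth is taken at the maximal graded ideal.

**Proposition 4.** *For all $S$ and $\Sigma$, we have $\operatorname{depth}R(S,\Sigma)\ge r+3$.*

*Proof.* We use induction on $r$, and for fixed $r$ on the number of lines outside $\Sigma$.

**Case 1: $\Sigma$ contains all lines.** This includes $\mathbb P^2$ and $\mathbb F_0$. The argument is a version of the usual computation for multi-cones (compare [KR]).

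Let $\Lambda$ be the monoid of nef classes. The nef cone is rational polyhedral by (A), and its interior is the ample cone. Put $\mathcal A=\bigoplus_{N\in\Lambda}\mathcal O_S(N)$, so that $A=H^0(S,\mathcal A)$ is the ring $R(S,\Sigma)$. Choose $\operatorname{Pic}$-homogeneous generators $s_i$ of its maximal graded ideal $\mathfrak m$, and form the Čech complex of sheaves
$$\mathcal C^\bullet:\quad\mathcal A\to\bigoplus_i\mathcal A_{s_i}\to\bigoplus_{i<j}\mathcal A_{s_is_j}\to\cdots.$$
By (B), and because cohomology commutes with direct limits, its terms have no higher cohomology. Its global sections form the Čech complex of $A$. Hence $H^i_{\mathfrak m}(A)=\mathbb H^i(S,\mathcal C^\bullet)$.

Trivialize a basis of $\operatorname{Pic}S$ over an affine open set $U$. Then $\mathcal A(U)=\mathcal O(U)\otimes k[\Lambda]$. Since nef classes are semiample, the radical of $\mathfrak m\mathcal A(U)$ is the ideal generated by the nonconstant monomials. Therefore
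$$H^i(\mathcal C^\bullet(U))=\mathcal O(U)\otimes H^i_+(k[\Lambda]).$$
A change of trivialization acts on the part of degree $D$ by the transition function of $\mathcal O_S(D)$. So by (D), the only cohomology sheaf of $\mathcal C^\bullet$ is $\bigoplus_{N\text{ ample}}\mathcal O_S(-N)$, in degree $r+1$. Thus
$$H^i_{\mathfrak m}(A)=\bigoplus_{N\text{ ample}}H^{i-r-1}(S,-N),$$
which vanishes for $i<r+3$ by (2).

**Case 2: there is a line $E\notin\Sigma$.** Put $R=R(S,\Sigma)$, and let $x\in R$ be a section defining $E$. Let $B$, $J$ and $C$ be the parts of $R$ on which $D\cdot E\geq0$, $D\cdot E>0$ and $D\cdot E=0$, respectively. Then $B=R(S,\Sigma\cup\{E\})$, and $J$ is an ideal of $B$ with $B/J=C$.

Let $\Sigma'$ consist of the lines of $\Sigma$ disjoint from $E$. By $(*)$, an effective class $D$ with $D\cdot E=-a\le0$ automatically satisfies the conditions imposed by $\Sigma\setminus\Sigma'$. Its sections are $x^a$ times the sections of $D-aE$, which is a pullback from $S/E$. Consequently
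$$C\cong R(S/E,\Sigma'),\qquad R=B\oplus xC\oplus x^2C\oplus\cdots. \tag{5}$$

Let $X$ be a variable of degree one. Since $xJ\subset B$, we have a complex of $B[X]$-modules
$$0\longrightarrow J[X](-1)\xrightarrow{\ X-x\ }B[X]\xrightarrow{\ X\mapsto x\ }R\longrightarrow0. \tag{6}$$
The first map is injective because $X-x$ is monic. Modulo its image, $jX^a\equiv(jx)X^{a-1}$ for $j\in J$ and $a\geq1$. So every polynomial reduces to an element of $B\oplus XC\oplus X^2C\oplus\cdots$, and this space maps bijectively onto $R$ by (5). Thus (6) is exact.

By induction, $\operatorname{depth}B\ge r+3$ and $\operatorname{depth}C\ge r+2$. The depth lemma [BH, Proposition 1.2.9], applied to $0\to J\to B\to C\to0$, gives $\operatorname{depth}J\ge r+3$. So $J[X]$ and $B[X]$ have depth at least $r+4$. The depth lemma applied to (6) now gives $\operatorname{depth}R\ge r+3$. ∎

## 5. Proof of the Theorem

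The series $F_r=h_r/(1-z)^{r+3}$ has a pole of order $r+3$ at $z=1$. Hence $\operatorname{Cox}(S)$ has dimension $r+3$. It is Cohen–Macaulay by Proposition 4 with $\Sigma=\emptyset$. The Auslander–Buchsbaum formula gives part 2.

Since $k$ is infinite, there is a regular sequence of $r+3$ linear forms. Dividing by it preserves regularity. The quotient is Artinian with Hilbert series $h_r$, so its regularity is $\deg h_r=2r-6$. This is part 1.

Write $h_r=\sum_i h_{r,i}z^i$. The coefficient of $z^t$ in $F_r$ is
$$\sum_{i=0}^{2r-6}h_{r,i}\binom{t-i+r+2}{r+2}. \tag{7}$$
This holds for every $t\ge0$ with the binomial coefficients read as polynomials in $t$. Indeed $i\le 2r-6\le r+2$, so the $i$-th polynomial vanishes for $0\le t<i$. Thus the Hilbert function equals the Hilbert polynomial, and expanding (7) gives the table in part 3. ∎

**A quick check of the last expansion.** The polynomials in the Theorem factor as
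$$P_r(t)=\binom{t+d-1}{d-1}\,g_r(y),\qquad y=t(t+d),$$
with $g_r$ as follows.

| $r$ | $g_r(y)$ | $P_r(0),\dots,P_r(r-3)$ |
|---|---|---|
| 4 | $(y+6)/6$ | 1, 10 |
| 5 | $(17y^2+167y+420)/420$ | 1, 16, 116 |
| 6 | $(31y^3+364y^2+1408y+1680)/1680$ | 1, 27, 297, 1939 |
| 7 | $(11y^4+126y^3+515y^2+804y+420)/420$ | 1, 56, 1067, 10576, 67949 |
| 8 | $(103y^5+830y^4+2464y^3+2868y^2+1425y+210)/210$ | 1, 242, 12004, 226327, 2301371, 15449296 |

The last column agrees with the first coefficients of $h_r/(1-z)^{r+3}$. Both $P_r$ and (7) vanish at the integers $-d<t<0$. Both are multiplied by $(-1)^r$ under $t\mapsto-d-t$, in the case of (7) because $h_r$ is palindromic. So these two polynomials of degree $r+2$ agree at $2(r-2)+(d-1)=r+4$ points, and are equal.

**Remark.** A Cohen–Macaulay standard graded domain with palindromic $h$-polynomial is Gorenstein [S, Theorem 4.4]. So the Gorenstein property, which was the starting point of [PW], follows here as a corollary in every characteristic.
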